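\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{{\mathbb E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\head}[1]{\vskip0.5cm\par{\bf #1}}

\begin{document}
\title{A Sampling Formula by Stick-Breaking Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\par{\bf Abstract.} Gnedin's sampling formula with harmonic numbers is the law
of a uniform sample cut into blocks by the range of a geometric subordinator.
We deduce this from ordinary stick-breaking, by observing the subordinator on
a time grid. The same short argument works for every subordinator.

\head{1 Introduction.}
A {\it composition} of $n$ is a sequence
$\lambda=(\lambda_1,\ldots,\lambda_\ell)$ of positive integers with sum $n$.
We put $\Lambda_j=\lambda_j+\cdots+\lambda_\ell$ and
$\lambda'=(\lambda_2,\ldots,\lambda_\ell)$. The empty sequence is the only
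composition of $0$. The symbol $[\theta]_n$ stands for
$\theta(\theta+1)\cdots(\theta+n-1)$, with $[\theta]_0=1$.

Let $A$ be a random subset of $[0,1]$, and let $n$ uniform points be drawn
independently of each other and of $A$. Place a wall between neighbouring
points $u<v$ whenever the open interval $(u,v)$ meets $A$. The sizes of the
resulting blocks, read from the left, form a composition $C_n(A)$. The laws of
these compositions make up a {\it composition structure}: removing a randomly
chosen point turns the $n$th law into the $(n-1)$st.

This is the ordered form of Kingman's construction \cite{Kingman}, with
{\it paintbox} $U=[0,1]\setminus\overline A$. Indeed, the paintbox rule keeps
$u$ and $v$ together when $[u,v]\subset U$, and our rule does so when
$(u,v)\subset U$. The rules can differ only if a sample point is one of the
countably many endpoints of components of $U$, which has probability zero.
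Every composition structure is derived from a paintbox, and determines its
law as a random open subset of $(0,1)$ \cite{RCS}. This general fact is the
reason for speaking of {\it the} paintbox of a structure; the proofs below do
not use it.

The main result of \cite{TSF}, Theorem 4 there, identifies the paintbox of a
sampling formula $g$ built from harmonic numbers. Its proof restarts a Poisson
process at the random time when the first block is formed, and finds the law
of that block from a differential equation. Gnedin and Pitman
\cite[Theorem 5.2(i)]{GP} treat all subordinators. They combine the
regenerative property of the range with the law of the gap covering an
exponential level, and then integrate over the position in that gap. James
\cite[Proposition 5.1]{James} obtains the general formula from his Poisson
partition calculus. The formula can also be explained through the jump rates
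of a continuous-time Markov chain, see \cite[Section 9]{DGP} and \cite{Survey}.

In this note we give a proof which needs none of these tools. It rests on one
observation. The values of the subordinator at times $\delta,2\delta,\ldots$
are an ordinary stick-breaking sequence, and for small $\delta$ they cut a
finite sample in {\it exactly} the same way as the whole range does. Section 2
contains the stick-breaking formula, Section 3 the result of \cite{TSF} for
all $\theta>0$, and Section 4 the general case.

\head{2 Stick-breaking.}
We shall use the polynomials
$$
f_n(z)=1-(1-z)^n,\qquad b_{n,m}(z)=\binom nm z^m(1-z)^{n-m}.
$$
Let $Z_1,Z_2,\ldots$ be independent copies of a random variable $Z\in[0,1]$
with $\E Z>0$. The {\it stick-breaking structure directed by $Z$} is the law
$p$ of the compositions $C_n(A)$ for
$$
A=\Big\{1-\prod_{j=1}^k(1-Z_j):\ k\geq1\Big\}.
$$
The next formula and its proof are well known, see \cite{TSF} and
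\cite[Example 2]{GP}. We include the proof so that nothing is left to a
reference.

\begin{lemma}
The stick-breaking structure directed by $Z$ is
\begin{equation}\label{prod}
p(\lambda)=\prod_{j=1}^{\ell}q(\Lambda_j:\lambda_j),
\end{equation}
where $q(n:m)=\E\, b_{n,m}(Z)/\E f_n(Z)$.
\end{lemma}

{\it Proof.} Given $Z_1=z$, exactly $m$ sample points lie to the left of $z$
with probability $b_{n,m}(z)$. If $m\geq1$ they form the first block, because
$z$ is the least element of $A$. The remaining points, if any, are uniform on
$(z,1)$. The map $x\mapsto(x-z)/(1-z)$ takes them to a uniform sample, and
takes the later breaks to the stick-breaking sequence of $Z_2,Z_3,\ldots$.
So these points have composition law $p$, whatever $z$ is. A composition
$\lambda$ of $n$ can arise only with $m=0$ or $m=\lambda_1$, hence
$$
p(\lambda)=\E(1-Z)^n\,p(\lambda)+\E\, b_{n,\lambda_1}(Z)\,p(\lambda').
$$
Thus $p(\lambda)=q(n:\lambda_1)\,p(\lambda')$, and (\ref{prod}) follows by
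iteration. $\Box$

\vskip0.3cm
For $Z$ with the beta$(1,\theta)$ distribution, (\ref{prod}) is the ordered
Ewens formula studied by Donnelly and Joyce \cite{DJ}.

\head{3 The harmonic sampling formula.}
For $\theta>0$, the formula introduced in \cite{TSF} is
\begin{equation}\label{g}
g(\lambda)=\frac{n!}{[\theta]_n}\prod_{j=1}^{\ell}
\frac1{\lambda_j\,h_\theta(\Lambda_j)},\qquad
h_\theta(n)=\sum_{k=0}^{n-1}\frac1{\theta+k}\,.
\end{equation}
It is tied to the infinite measure
$\omega(\dd z)=z^{-1}(1-z)^{\theta-1}\dd z$ on $(0,1)$ by two integrals. For
$1\leq m\leq n$,
\begin{equation}\label{int}
\int f_n\,\dd\omega=h_\theta(n),\qquad
\int b_{n,m}\,\dd\omega=\frac1m\cdot\frac{n!}{[\theta]_n}\cdot
\frac{[\theta]_{n-m}}{(n-m)!}\,.
\end{equation}
The first comes from $f_n(z)/z=\sum_{k=0}^{n-1}(1-z)^k$. The second is the
beta integral $\binom nm{\rm B}(m,n-m+\theta)$.

\begin{theorem}
Let $Z^{(\delta)}\in[0,1]$ be random variables and $c_\delta>0$ constants such
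that, as $\delta\downarrow0$,
\begin{equation}\label{cond}
c_\delta\,\E f_k(Z^{(\delta)})\to h_\theta(k)\qquad\text{for all }k\geq1.
\end{equation}
Then the stick-breaking structure directed by $Z^{(\delta)}$ converges to $g$
at every composition.
\end{theorem}

{\it Proof.} By (\ref{int}), the hypothesis says that
$c_\delta\,\E f(Z^{(\delta)})\to\int f\,\dd\omega$ for $f=f_1,f_2,\ldots$.
Since $f_k$ has degree $k$ and $f_k(0)=0$, these polynomials span all
polynomials vanishing at $0$. So the convergence also holds for $f=b_{n,m}$
with $m\geq1$. The ratio $q(n:m)$ of Lemma 1 therefore tends to
$$
\frac{\int b_{n,m}\,\dd\omega}{\int f_n\,\dd\omega}
=\frac1{m\,h_\theta(n)}\cdot\frac{n!}{[\theta]_n}\cdot
\frac{[\theta]_{n-m}}{(n-m)!}\,.
$$
With these factors the product (\ref{prod}) telescopes to (\ref{g}). $\Box$

\vskip0.3cm
For example, if $Z^{(\delta)}$ is beta$(\delta,\theta)$ and
$c_\delta={\rm B}(\delta,\theta)$, the left side of (\ref{cond}) is
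$\int z^\delta f_k(z)\,\omega(\dd z)$, which increases to $h_\theta(k)$. This
recovers Theorem 3 of \cite{TSF}. The paintbox will come from another choice of
$Z^{(\delta)}$.

Let $(\tau,\xi)$ run over the atoms of a Poisson process on
$(0,\infty)\times(0,1)$ with intensity ${\rm Lebesgue}\times\omega$. The
{\it geometric subordinator} is
$$
S_t=1-\prod_{\tau\leq t}(1-\xi),\qquad t\geq0.
$$
We need three properties, all read off from this definition.
\begin{itemize}
\item[(a)] Almost surely $S$ is right-continuous. For $t<t'$ we have
$0\leq S_{t'}-S_t\leq\sum_{t<\tau\leq t'}\xi$, and each sum
$\sum_{\tau\leq T}\xi$ converges, having finite mean $T/\theta$.

\item[(b)] The sequence $S_\delta,S_{2\delta},\ldots$ is stick-breaking
directed by $S_\delta$. The products of $1-\xi$ over the disjoint strips
$(k-1)\delta<\tau\leq k\delta$ are independent copies of $1-S_\delta$.

\item[(c)] $\E(1-S_t)^k=\exp(-t\int f_k\,\dd\omega)$. This is the identity
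$\E\prod_x(1-\varphi(x))=\exp(-\int\varphi\,\dd\mu)$, valid for a Poisson
process with $\sigma$-finite intensity $\mu$ and measurable
$0\leq\varphi\leq1$, taken with $\varphi=f_k(\xi)1(\tau\leq t)$. (For finite
$\mu$ the identity follows by summing over the number of atoms, and in general
by a monotone limit.)
\end{itemize}

\begin{theorem}
For every $\theta>0$, the composition structure derived from the paintbox
$[0,1]\setminus\overline{\{S_t:t>0\}}$ is $g$.
\end{theorem}

{\it Proof.} Let $A=\{S_t:t>0\}$ and $A_\delta=\{S_{k\delta}:k\geq1\}$. Cut
the same sample of size $n$ by both sets, and consider neighbouring sample
points $u<v$. If $(u,v)$ misses $A$, it misses the subset $A_\delta$. If
instead $u<S_t<v$ for some $t>0$, then by (a) the process stays in $(u,v)$
during some time interval $[t,t+\varepsilon]$, and so $(u,v)$ meets $A_\delta$
for every $\delta<\varepsilon$. There are only $n-1$ pairs of neighbours, hence
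almost surely
\begin{equation}\label{exact}
C_n(A_\delta)=C_n(A)\qquad\text{for all sufficiently small }\delta.
\end{equation}
In particular the law of $C_n(A_\delta)$ converges to the law of $C_n(A)$.

On the other hand, by (b) the law of $C_n(A_\delta)$ is stick-breaking
directed by $S_\delta$, and by (c) and (\ref{int})
$$
\frac1\delta\,\E f_k(S_\delta)=\frac{1-e^{-\delta h_\theta(k)}}{\delta}
\to h_\theta(k).
$$
By Theorem 1 this law converges to $g$. The two limits coincide. $\Box$

\vskip0.3cm
It was not assumed that $g$ sums to one or is sampling consistent; both facts
follow from the theorem. The only conditioning on the path was on the first
break in Lemma 1. No stopping time appeared, and we never had to describe the
gaps of $\overline A$ or to show that $\overline A$ has measure zero.

\head{4 Other subordinators.}
Now let $\omega$ be any measure on $(0,1]$ with $\int z\,\omega(\dd z)<\infty$,
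and let $\gamma\geq0$, where $\omega$ and $\gamma$ are not both zero. With
Poisson atoms of intensity ${\rm Lebesgue}\times\omega$, set
$$
S_t=1-e^{-\gamma t}\prod_{\tau\leq t}(1-\xi).
$$
Then $-\log(1-S_t)$ is the general nonzero subordinator, with drift $\gamma$
and killing rate $\omega\{1\}$. For a polynomial $f$ vanishing at $0$ put
$Lf=\gamma f'(0)+\int f\,\dd\omega$. The following is Theorem 5.2(i) of
\cite{GP}, transferred to $[0,1]$ by the map $x\mapsto1-e^{-x}$.

\begin{theorem}
The composition structure derived from the paintbox
$[0,1]\setminus\overline{\{S_t:t>0\}}$ has the form {\rm(\ref{prod})} with
$$
q(n:m)=\frac{Lb_{n,m}}{Lf_n}
=\frac{\gamma n\,1(m=1)+\int b_{n,m}\,\dd\omega}{\gamma n+\int f_n\,\dd\omega}\,.
$$
\end{theorem}

{\it Proof.} The bound in (a) gains the term $\gamma(t'-t)$, and the products
in (b) gain the factor $e^{-\gamma\delta}$. So (a), (b) and (\ref{exact})
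remain true. Property (c) becomes $\E(1-S_t)^k=e^{-tLf_k}$, where $Lf_k>0$.
Hence $\delta^{-1}\E f(S_\delta)\to Lf$ for $f=f_k$, and by linearity for
$f=b_{n,m}$ with $m\geq1$. Apply Lemma 1 with $Z=S_\delta$ and let
$\delta\downarrow0$. $\Box$

\vskip0.3cm
{\small The ingredients of the argument are old. Lemma 1 and the idea of
obtaining $g$ as a limit of stick-breaking structures are in \cite{TSF}, where
the limit gives the formula and the paintbox is found by a separate argument.
The linear relation between the integrals of $b_{n,m}$ and of $f_k$ is in
\cite{GP}. Passing to a time grid is a standard device for continuous-time
Markov chains \cite{Norris}, and Hjort \cite{Hjort} arrived from discrete time
at the beta process, whose L\'evy measure in the homogeneous case is a multiple
of the $\omega$ of Section 3. Level crossings by subordinators and by random
walks also underlie the multivariate exponential and geometric laws of
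\cite{MS,MSS}. What this note adds is the use of (\ref{exact}) to make the
limit of stick-breaking structures identify the paintbox as well. We have not
seen the theorem proved in this way.}

\begin{thebibliography}{99}
\bibitem{DGP} R. Dong, A. Gnedin and J. Pitman, Exchangeable partitions derived
from Markovian coalescents, {\it Ann. Appl. Probab.} 17 (2007), 1172--1201.

\bibitem{DJ} P. Donnelly and P. Joyce, Consistent ordered sampling
distributions: characterization and convergence, {\it Adv. Appl. Probab.} 23
(1991), 229--258.

\bibitem{RCS} A. V. Gnedin, The representation of composition structures,
{\it Ann. Probab.} 25 (1997), 1437--1450.

\bibitem{TSF} A. V. Gnedin, Three sampling formulas, arXiv:math/0210319 (2002).

\bibitem{Survey} A. V. Gnedin, Regeneration in random combinatorial structures,
{\it Probab. Surveys} 7 (2010), 105--156.

\bibitem{GP} A. Gnedin and J. Pitman, Regenerative composition structures,
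{\it Ann. Probab.} 33 (2005), 445--479.

\bibitem{Hjort} N. L. Hjort, Nonparametric Bayes estimators based on beta
processes in models for life history data, {\it Ann. Statist.} 18 (1990),
1259--1294.

\bibitem{James} L. F. James, Poisson calculus for spatial neutral to the right
processes, {\it Ann. Statist.} 34 (2006), 416--440.

\bibitem{Kingman} J. F. C. Kingman, The representation of partition structures,
{\it J. London Math. Soc.} (2) 18 (1978), 374--380.

\bibitem{MS} J.-F. Mai and M. Scherer, L\'evy-frailty copulas,
{\it J. Multivariate Anal.} 100 (2009), 1567--1585.

\bibitem{MSS} J.-F. Mai, M. Scherer and N. Shenkman, Multivariate geometric
distributions, (logarithmically) monotone sequences, and infinitely divisible
laws, arXiv:2002.00767.

\bibitem{Norris} J. R. Norris, {\it Markov Chains}, Cambridge University Press,
1997.
\end{thebibliography}

\end{document}
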